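\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rem}{Remark}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Cor}{Corollary}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Quasi-Commuting Quantum Minors and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Building on work of Leclerc and Zelevinsky [5], Scott showed in [9] that two quantum minors
quasi-commute exactly when two associated sets are weakly separated, and he computed the
exponent. This paper gives a short direct proof. We multiply one minor by a power of the other
and expand the product as a sum over matchings. Necessity, sufficiency and the exponent are all
read off from this one expansion. The only result used without proof is that the ordered
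monomials form a basis of the algebra of quantum matrices.

\section{Introduction}

\noindent
Fix positive integers $k$ and $m$. The algebra $\M=\mathbb{C}_q[Mat_{k\times m}]$ is defined over
the field $\mathbb{C}(q)$ by generators $x_{i,j}$, where $i\in[1\dots k]$ and $j\in[1\dots m]$, and
the following relations for $i<s$ and $j<t$:
\begin{gather*}
x_{i,t}x_{i,j}=q\,x_{i,j}x_{i,t},\qquad x_{s,j}x_{i,j}=q\,x_{i,j}x_{s,j},\qquad
x_{s,j}x_{i,t}=x_{i,t}x_{s,j},\\
x_{s,t}x_{i,j}=x_{i,j}x_{s,t}+(q-q^{-1})\,x_{i,t}x_{s,j}.
\end{gather*}
The quantum minor with rows $A=\{a_1<\dots<a_l\}$ and columns $B=\{b_1<\dots<b_l\}$ is
\[ \Delta_{A,B}=\sum_{\sigma\in S_l}(-q)^{-\ell(\sigma)}\,
x_{a_1,b_{\sigma(1)}}\cdots x_{a_l,b_{\sigma(l)}}, \]
where $\ell(\sigma)$ counts inversions. We allow the empty minor $\Delta_{\emptyset,\emptyset}=1$.

\begin{Def}
If $\Delta_{C,D}\Delta_{A,B}=q^c\,\Delta_{A,B}\Delta_{C,D}$ with $c\in\mathbb{Z}$, we say that the two
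minors quasi-commute, and we write $c=c\bigl(\Delta_{A,B}\,|\,\Delta_{C,D}\bigr)$.
\end{Def}

\begin{Problem}
Working directly from the relations of $\M$, determine which pairs of quantum minors
quasi-commute, and with which exponent.
\end{Problem}

\noindent
The answer uses a notion from [5], which we need only for sets of equal size. For sets of
integers, $X\prec Y$ means that each element of $X$ is smaller than each element of $Y$.

\begin{Def}
Finite sets of integers $I$ and $J$ of equal size are weakly separated in either of the following cases:
\begin{enumerate}
\item[1.] $J-I=J'\sqcup J''$ for some sets with $J'\prec I-J\prec J''$;
\item[2.] $I-J=I'\sqcup I''$ for some sets with $I'\prec J-I\prec I''$.
\end{enumerate}
\end{Def}

\noindent
For arbitrary $A\subset[1\dots k]$ and $B\subset[1\dots m]$ put
\[ S(A,B)=\bigl\{\,k+1-a \bigm| a\in[1\dots k]-A\,\bigr\}\ \sqcup\ \bigl\{\,k+b\bigm| b\in B\,\bigr\}. \]
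Every subset of $[1\dots k+m]$ arises from exactly one pair, and $|S(A,B)|=k-|A|+|B|$. Hence
the quantum minors correspond to the $k$-subsets. The two statements we prove are Theorems 1 and 2 of [9].

\begin{Thm}
Two quantum minors $\Delta_{A,B}$ and $\Delta_{C,D}$ quasi-commute precisely when the sets
$I=S(A,B)$ and $J=S(C,D)$ are weakly separated.
\end{Thm}

\begin{Thm}
When $I=S(A,B)$ and $J=S(C,D)$ are as in case 1 of Definition 2,
\[ c\bigl(\Delta_{A,B}\,|\,\Delta_{C,D}\bigr)=|J''|-|J'|+|A|-|C|. \]
\end{Thm}

\noindent
We obtain both from a criterion that does not mention weak separation.

\begin{Def}
A matching for $(I,J)$ is a bijection $\pi:J-I\to I-J$. Its weight is
\[ w(\pi)=\sum_{j\in J-I}\sgn\bigl(j-\pi(j)\bigr). \]
\end{Def}

\begin{Thm}
Let $I=S(A,B)$ and $J=S(C,D)$ be $k$-subsets and let $c\in\mathbb{Z}$. Then
$\Delta_{C,D}\Delta_{A,B}=q^c\,\Delta_{A,B}\Delta_{C,D}$ if and only if
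\[ c=w(\pi)+|A|-|C|\quad\text{for every matching $\pi$ for $(I,J)$.} \]
\end{Thm}

\noindent
In [9] Theorems 1 and 2 are deduced from the corresponding theorem of [5] on quantum Pl\"ucker
coordinates. The deduction uses an embedding of $\M$ in a quantum Grassmannian, which in turn
rests on work of Krob and Leclerc [3] and of Taft and Towber [10]. Lauve [4] gives two further
proofs of sufficiency for flag minors, one by quasideterminants and Muir's law and one by counting
weighted paths. Goodearl [2] derives commutation relations for all pairs of minors from the
coquasitriangular structure and recovers cases of sufficiency. Danilov and Karzanov
[1, Section 8.3] treat both directions for general minors, as an application of their
classification of quadratic identities by flows in planar graphs and non-crossing matchings.

\medskip\noindent
The proof below needs none of these results, and it yields the criterion of [5] as a special case
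(Remark 1). It does borrow ideas. Proposition 1 is the Pl\"ucker relation of [10], rewritten for
minors of all sizes. Pl\"ucker relations are already the means of proving sufficiency in [5] and
[4], and the induction in Lemma 2 is closest to the first proof in [4]. The expansion it produces is
a coarse form of Bazin's identity, whose quantum version is in [3]. Specialization at $q=1$ is used
in [9] to show that the embedding is injective. What is new, as far as we know, is to apply the
expansion to an \emph{arbitrary} pair of minors. Its terms are linearly independent and each of
them quasi-commutes with the first minor. Both directions therefore follow together, and the
coefficients never have to be computed.

\medskip\noindent
In Section 2 we derive the Pl\"ucker relation. In Section 3 we prove Theorem 3, and in Section 4
we deduce Theorems 1 and 2.

\section{The Pl\"ucker Relation for Quantum Minors}

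\noindent
We write $X+i$ and $X-i$ for the result of adding an element to $X$ or removing one, and
$\inv(i,X)$ for the number of elements of $X$ smaller than $i$. The next lemma and its proof are
standard [6, 7, 8]; we include the proof for completeness.

\begin{lemma}[Laplace expansions]
Let $P,U\subset[1\dots k]$ and $Q,V\subset[1\dots m]$ satisfy $|Q|=|P|+1$ and $|U|=|V|+1$. For every
row $a$, respectively every column $b$,
\begin{align}
\sum_{b\in Q}(-q)^{\inv(b,Q)}\,\Delta_{P,Q-b}\,x_{a,b}&=(-q)^{\inv(a,P)}\,\Delta_{P+a,Q},\label{row}\\
\sum_{a\in U}(-q)^{-\inv(a,U)}\,x_{a,b}\,\Delta_{U-a,V}&=(-q)^{-\inv(b,V)}\,\Delta_{U,V+b}.\label{col}
\end{align}
The right hand sides are read as $0$ when $a\in P$, respectively $b\in V$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the quantum exterior algebra on $e_1,\dots,e_m$, in which $e_j^2=0$ and
$e_te_j=-q^{-1}e_je_t$ for $j<t$. The increasing products $e_B$ form a basis of $\Lambda$. In
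$\M\otimes\Lambda$ put $\xi_i=\sum_jx_{i,j}e_j$. By the definition of the minors, the increasing
product of the $\xi_a$ with $a\in A$ is $\xi_A=\sum_{|B|=|A|}\Delta_{A,B}\,e_B$.

For $j<t$ the coefficient of $e_je_t$ in $\xi_s\xi_i$ is $x_{s,j}x_{i,t}-q^{-1}x_{s,t}x_{i,j}$. By the
relations of $\M$ this is $0$ if $s=i$, and it is $-q^{-1}(x_{i,j}x_{s,t}-q^{-1}x_{i,t}x_{s,j})$ if
$s>i$. So the $\xi_i$ obey the same relations as the $e_j$, and
\[ \xi_P\,\xi_a=(-q)^{\inv(a,P)-|P|}\,\xi_{P+a},\qquad \xi_a\,\xi_P=(-q)^{-\inv(a,P)}\,\xi_{P+a}, \]
both products being $0$ when $a\in P$. Compare coefficients of $e_Q$. The first equation,
multiplied by $(-q)^{|P|}$, gives (\ref{row}). The second gives (\ref{col}) with rows and columns
interchanged.

Finally, $x_{i,j}\mapsto x_{j,i}$ respects the relations, so it defines an isomorphism
$\mathbb{C}_q[Mat_{m\times k}]\to\M$. It sends $\Delta_{B,A}$ to $\Delta_{A,B}$: sorting a term of a
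minor by columns instead of rows interchanges only commuting factors, and
$\ell(\sigma)=\ell(\sigma^{-1})$. This proves (\ref{col}).
\end{proof}

\noindent
For a $k$-subset $I=S(A,B)$ we abbreviate $\Delta_{A,B}$ to $p_I$. Let $\chi(i)=1$ for $i\le k$ and
$\chi(i)=0$ for $i>k$.

\begin{Prop}
Let $L$ and $N$ be subsets of $[1\dots k+m]$ of sizes $k+1$ and $k-1$, and put
$\epsilon(i)=\inv(i,L)-\inv(i,N)$. Then
\[ \sum_{i\in L-N}q^{\chi(i)}(-q)^{\epsilon(i)}\,p_{L-i}\,p_{N+i}=0. \]
\end{Prop}

\begin{proof}
Write $L=S(P,Q)$, $N=S(U,V)$ and $h=|U|-|P|$. The elements of $L-N$ are of two kinds, and the
definition of $S$ gives
\[ \begin{array}{l|c|l}
\qquad i & p_{L-i}\,p_{N+i} & \qquad\epsilon(i)\\ \hline
k+1-a,\ \ a\in U-P & \Delta_{P+a,Q}\,\Delta_{U-a,V} & h-1+\inv(a,P)-\inv(a,U)\\
k+b,\ \ b\in Q-V & \Delta_{P,Q-b}\,\Delta_{U,V+b} & h+\inv(b,Q)-\inv(b,V).
\end{array} \]
Now evaluate
\[ \sum_{a\in U}\sum_{b\in Q}(-q)^{h+\inv(b,Q)-\inv(a,U)}\,\Delta_{P,Q-b}\ x_{a,b}\ \Delta_{U-a,V} \]
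in two ways, summing first over $a$ by (\ref{col}) or first over $b$ by (\ref{row}). The result is
\[ \sum_{i\in L-N,\ i>k}(-q)^{\epsilon(i)}\,p_{L-i}\,p_{N+i}
=\sum_{i\in L-N,\ i\le k}(-q)^{\epsilon(i)+1}\,p_{L-i}\,p_{N+i}. \qedhere \]
\end{proof}

\noindent
We use only two consequences. Below, $\pm q^\bullet$ stands for a signed integer power of $q$ whose
value is irrelevant and may vary from term to term.

\begin{Cor}
Let $I$ and $J$ be $k$-subsets of $[1\dots k+m]$. If $i\in I$ and $j\notin I$, then
\begin{equation}\label{adj}
p_{I-i+j}\,p_I=q^{\sgn(j-i)+\chi(j)-\chi(i)}\,p_I\,p_{I-i+j}.
\end{equation}
If $j\in J-I$, then
\begin{equation}\label{exch}
p_I\,p_J=\sum_{i\in I-J}\pm q^\bullet\,p_{I-i+j}\,p_{J-j+i}.
\end{equation}
\end{Cor}

\begin{proof}
Equation (\ref{exch}) is Proposition 1 for $L=I+j$ and $N=J-j$. In (\ref{adj}) we may assume $i<j$,
after interchanging the two minors if necessary. Take $L=I+j$ and $N=I-i$. Then $L-N=\{i,j\}$,
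$\epsilon(i)=0$ and $\epsilon(j)=1$, so Proposition 1 reads
$q^{\chi(i)}p_{I-i+j}\,p_I-q^{1+\chi(j)}p_I\,p_{I-i+j}=0$.
\end{proof}

\section{Proof of Theorem 3}

\noindent
We first recall how to set $q=1$. Order the generators lexicographically. The relations rewrite any
word in them as a $\mathbb{C}[q,q^{-1}]$-linear combination of ordered monomials, and at $q=1$ each
rewriting step just interchanges two letters. The ordered monomials are linearly independent over
$\mathbb{C}(q)$. (See [8, Section 3.5] for square matrices; the rectangular case follows by mapping $\M$
to the algebra of a larger square matrix.) Their $\mathbb{C}[q,q^{-1}]$-span is thus a subring $\M_0$,
and setting $q=1$ is a homomorphism from $\M_0$ to the polynomial ring $\mathbb{C}[x_{i,j}]$. It sends
quantum minors to ordinary minors. Each non-zero element of $\M$ has a scalar multiple in $\M_0$ with
non-zero image, so $\M$ has no zero divisors.

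\medskip\noindent
Fix $k$-subsets $I=S(A,B)$ and $J=S(C,D)$, and let $d=|J-I|$. For $d=0$ both conditions in
Theorem 3 say that $c=0$, so assume $d\ge1$. For a matching $\pi$ define
\[ y_\pi=\prod_{j\in J-I}p_{I-\pi(j)+j}, \]
with the factors written in increasing order of $j$.

\begin{lemma}[Expansion]
There are scalars $u_\pi=\pm q^\bullet$ such that $p_I^{\,d-1}p_J=\sum_\pi u_\pi y_\pi$, where the sum
is over all matchings for $(I,J)$.
\end{lemma}

\begin{proof}
For $d=1$ there is one matching, and $y_\pi=p_J$. For $d>1$ let $j=\min(J-I)$. Multiply
(\ref{exch}) on the left by $p_I^{\,d-2}$ and apply (\ref{adj}):
\[ p_I^{\,d-1}p_J=\sum_{i\in I-J}\pm q^\bullet\,p_{I-i+j}\,\bigl(p_I^{\,d-2}\,p_{J-j+i}\bigr). \]
The matchings for $(I,J-j+i)$ are exactly the restrictions of the matchings for $(I,J)$ with
$\pi(j)=i$. Induction on $d$ finishes the proof.
\end{proof}

\begin{lemma}[Independence]
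The elements $y_\pi$ are linearly independent over $\mathbb{C}(q)$.
\end{lemma}

\begin{proof}
For a complex $k\times(k+m)$ matrix $Z$, let $Z_K$ be the submatrix with column set $K$. Let $E$ be
the $k\times k$ antidiagonal permutation matrix. At $q=1$ the element $p_K$ becomes the function
$X\mapsto\pm\det(E\,|\,X)_K$ on $k\times m$ matrices.

Suppose the $y_\pi$ satisfy a non-trivial relation. Scale it so that its coefficients are polynomials
in $q$ which do not all vanish at $1$, and set $q=1$. We obtain complex numbers $a_\pi$, not all
zero, such that
\[ F(Z)=\sum_\pi a_\pi\prod_{j\in J-I}\det Z_{I-\pi(j)+j} \]
vanishes at every $Z=(E\,|\,X)$. Since $F(gZ)=(\det g)^dF(Z)$ for $g\in GL_k(\mathbb{C})$, the polynomial
$F$ vanishes whenever the first $k$ columns of $Z$ are independent, and hence identically.

Given a matching $\rho$, choose $Z$ so that $Z_I$ is the identity and column $j$ equals column
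$\rho(j)$ for each $j\in J-I$. Then $\det Z_{I-i+j}=\pm1$ if $i=\rho(j)$, and otherwise $Z_{I-i+j}$
has a repeated column. So $0=F(Z)=\pm a_\rho$ for every $\rho$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem 3:}
Move $p_I$ past the factors of $y_\pi$ using (\ref{adj}). The terms involving $\chi$ add up to
$|J\cap[1\dots k]|-|I\cap[1\dots k]|=|A|-|C|$, so
\[ y_\pi\,p_I=q^{w(\pi)+|A|-|C|}\,p_I\,y_\pi. \]
Together with Lemma 2 this gives
\[ p_I^{\,d-1}\bigl(p_J\,p_I-q^c\,p_I\,p_J\bigr)
=p_I\sum_\pi u_\pi\bigl(q^{w(\pi)+|A|-|C|}-q^c\bigr)\,y_\pi. \]
Since $p_I\neq0$ and $\M$ has no zero divisors, $p_Jp_I=q^cp_Ip_J$ holds exactly when the last sum
is zero. Every $u_\pi$ is non-zero, so by Lemma 3 this happens exactly when
$w(\pi)+|A|-|C|=c$ for all $\pi$. \hfill$\Box$

\section{Weak Separation and Proofs of Theorems 1 and 2}

\begin{Prop}
Two $k$-subsets $I$ and $J$ are weakly separated if and only if all matchings for $(I,J)$ have the
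same weight. In case 1 of Definition 2 that weight is $|J''|-|J'|$.
\end{Prop}

\begin{proof}
We may assume $I\ne J$. In case 1 each $j\in J''$ contributes $1$ to $w(\pi)$ and each $j\in J'$
contributes $-1$, whatever $\pi$ is. Similarly, in case 2 every matching has weight $|I'|-|I''|$.

Now suppose $I$ and $J$ are not weakly separated. List $(I-J)\cup(J-I)$ in increasing order and cut
the list into maximal runs belonging to the same one of the two sets. With at most three runs, one
of the sets would be a single run and Definition 2 would be satisfied. Hence there are
$t_1<t_2<t_3<t_4$ lying alternately in the two sets. The pairs $\{t_1,t_2\},\{t_3,t_4\}$ contribute
$\pm2$ to the weight, while the pairs $\{t_1,t_4\},\{t_2,t_3\}$ contribute $0$. Completing both choices
in the same way gives two matchings of different weights.
\end{proof}

\noindent
By Theorem 3, two minors quasi-commute exactly when all matchings have a common weight $w$, and
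the exponent is then $w+|A|-|C|$. Proposition 2 turns the first assertion into Theorem 1 and the
second into Theorem 2. \hfill$\Box$

\medskip\noindent
{\bf Example:}
For $k=m=2$ the minors $x_{1,1}$ and $x_{2,2}$ correspond to $I=\{1,3\}$ and $J=\{2,4\}$. The
expansion of Lemma 2 is
\[ p_{13}\,p_{24}=q^{-1}p_{23}\,p_{14}+p_{12}\,p_{34},\quad\text{that is,}\quad
x_{1,1}x_{2,2}=q^{-1}x_{2,1}x_{1,2}+\Delta_{12,12}. \]
The two terms quasi-commute with $x_{1,1}$ with exponents $2$ and $0$, the weights of the two
matchings. So $x_{1,1}$ and $x_{2,2}$ do not quasi-commute.

\begin{Rem}
\normalfont
The criterion of [5] for flag minors, including those of unequal size, is a special case. Take
$A=[1\dots r]$ and $C=[1\dots s]$ with $r\ge s$. Then $I-J$ is $B-D$ shifted by $k$, while $J-I$ is $D-B$
shifted by $k$ together with $r-s$ elements of $[1\dots k]$. For $r=s$, Theorem 1 therefore asks that
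$B$ and $D$ be weakly separated. For $r>s$, case 2 forces $I'=\emptyset$ and so implies case 1; the
condition becomes $D-B=D'\sqcup D''$ with $D'\prec B-D\prec D''$. Whenever such a partition exists we
have $|J'|=|D'|+r-s$ and $|J''|=|D''|$, so Theorem 2 gives the exponent $|D''|-|D'|$.
\end{Rem}

\end{document}
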